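\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}_2}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{{\rm i}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{assumpt}[prop]{Assumption}

\title{Limit distributions and domains of attraction for KPZ growth from spatially homogeneous initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Chhita, Ferrari, and Spohn obtained a family of limit distributions $F^{(\sigma)}$ for the TASEP height when the initial profile satisfies a functional central limit theorem. We determine all limit distributions on the KPZ scale, and their domains of attraction, for homogeneous strongly mixing initial conditions. No mixing rate, central limit theorem, or growth bound is assumed. For TASEP and ASEP at any density, the rescaled height converges in law if and only if the diffusively rescaled maximum of the initial profile does. The limits form a two-parameter family, whose members of finite variance are the $F^{(\sigma)}$. Without mixing, a functional central limit theorem gives convergence to $F^{(\sigma)}$ along times of logarithmic density one. Exceptional times can occur even for stationary ergodic initial conditions.
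\end{abstract}

\section{Introduction}
An interface in the one-dimensional Kardar-Parisi-Zhang (KPZ) class remembers part of its initial condition. After time $t$ its height fluctuates on the scale $t^{1/3}$, with the GOE Tracy-Widom law for a flat start and the Baik-Rains law~\cite{BR00} for a stationary start. Chhita, Ferrari, and Spohn~\cite{CFS} placed these two cases in one family. They consider the totally asymmetric simple exclusion process (TASEP) with a random initial profile $S$ such that
\begin{equation}\label{FCLT}
\ell^{-1/2}S(\ell\,\cdot)\Rightarrow\sigma B\quad\textrm{as }\ell\to\infty,
\end{equation}
uniformly on bounded sets, with $B$ a standard two-sided Brownian motion. Their limit distribution is
\begin{equation}
F^{(\sigma)}(s)=\Pb\Big(\sup_{x\in\R}\{\sqrt2\sigma B(x)+\A(x)-x^2\}\leq s\Big),
\end{equation}
where $\A$ is an independent Airy$_2$ process. The flat case is $\sigma=0$ and the stationary case is $\sigma=1$. They propose that $\sigma$ indexes the universality classes of translation invariant initial data.

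For a limit theorem of this type one would like to know which laws can arise at all, and exactly which initial conditions lead to each of them. We answer both questions for strongly mixing initial conditions, with the usual KPZ centering and scale. The criterion involves a single random variable: the rescaled height converges in law if and only if
\begin{equation}\label{crit}
\ell^{-1/2}\max_{|x|\leq\ell}S(x)
\end{equation}
converges in law. To describe the limits, let $\Pi$ be a Poisson process on $\R\times(0,\infty)$ with intensity $2\lambda y^{-3}dx\,dy$, $\lambda\geq0$. Take $\Pi$, $B$, $\A$ independent and set
\begin{equation}\label{defZ}
Z_{\sigma,\lambda}(x)=\begin{cases}\sigma B(x)+y&\textrm{if }(x,y)\in\Pi,\\ \sigma B(x)&\textrm{if $\Pi$ has no point above $x$.}\end{cases}
\end{equation}
This is a Brownian motion decorated with spikes of zero width. Every limit law of the height is of the form
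\begin{equation}\label{defF}
F^{(\sigma,\lambda)}(s)=\Pb\Big(\sup_{x\in\R}\{\sqrt2Z_{\sigma,\lambda}(x)+\A(x)-x^2\}\leq s\Big).
\end{equation}
For $\lambda>0$ the upper tail decays as $\pi\lambda s^{-3/2}$. Thus the proposal of~\cite{CFS} is correct for limits of finite variance, and in general exactly one further parameter is needed. The limit is $F^{(\sigma)}=F^{(\sigma,0)}$ precisely when (\ref{crit}) converges to $\sigma\max_{[-1,1]}B$. This condition is strictly weaker than (\ref{FCLT}).

Earlier results give sufficient conditions on the initial profile. Corwin, Liu, and Wang~\cite{CLW16} derived variational formulas for the discrete time TASEP. Quastel and Remenik~\cite{QR19} studied domains of attraction for the KPZ equation, and Ferrari and Occelli~\cite{FO18} treated TASEP at every density. Matetski, Quastel, and Remenik~\cite{MQR21} constructed the KPZ fixed point and proved convergence of TASEP for upper semicontinuous limit profiles, see also~\cite{DV21}. For the partially asymmetric process (ASEP) this was done by Quastel and Sarkar~\cite{QS23} and, at every density, by Aggarwal, Corwin, and Hegde~\cite{ACH24}. These convergence theorems require local convergence of the whole rescaled profile and, separately, a bound on its growth. They are our main input, see Proposition~\ref{propInput}. What we add is that, under mixing, both requirements follow from the convergence of (\ref{crit}), and also from the convergence of the height at one point.

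The growth bound is a real issue. Theorem~2.2 of~\cite{CFS} is stated with (\ref{FCLT}) as its only hypothesis. Its proof confines the initial profile at distances much larger than $t^{2/3}$. Such a bound is valid for the Markov chains studied there, and it is a separate assumption in~\cite{FO18}, but it does not follow from (\ref{FCLT}). We construct a stationary ergodic initial condition that satisfies (\ref{FCLT}) and whose rescaled height is not tight. We also show that (\ref{FCLT}) alone does give convergence to $F^{(\sigma)}$ outside a set of times of logarithmic density zero.

Some of our ingredients have a history outside growth models. Blocking of strongly mixing sequences is classical~\cite{IL71}, and so is the asymptotic independence of Gaussian sums and maxima~\cite{CT79}. Brownian motion with Poisson spikes appears for maxima of perturbed random walks~\cite{AG05,IP14}. Mixing sequences that satisfy the central limit theorem but not its functional version are also known, see e.g.~\cite{GV14}.

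The results are stated, and the classification is proved, in Section~\ref{sectMain}. Section~\ref{sectRenewal} realizes all pairs $(\sigma,\lambda)$ and Section~\ref{sectNoMixing} deals with initial conditions that are not mixing.

\section{Classification of the limit distributions}\label{sectMain}
\subsection{ASEP and its initial profile}
Fix $q\in[0,1)$. Particles on $\Z$ jump one step to the right at rate $1$ and one step to the left at rate $q$, provided the target site is empty~\cite{Li99}. TASEP is the case $q=0$. Let $\eta_j(t)\in\{0,1\}$ be the occupation variables and $J(t)$ the net number of jumps from $0$ to $1$ up to time $t$. The height function is given by
\[
h(0,t)=2J(t),\qquad h(j,t)-h(j-1,t)=1-2\eta_j(t).
\]
The initial configuration $\eta=\eta(0)$ is independent of the jump clocks. For a density $\rho\in(0,1)$ put $\chi=\rho(1-\rho)$ and
\begin{equation}\label{defxi}
\xi_t=\frac{(1-2\chi)t-h\big(\lfloor(1-2\rho)t\rfloor,t/(1-q)\big)}{2\chi^{2/3}t^{1/3}},\qquad \ell_t=2\chi^{1/3}t^{2/3}.
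\end{equation}
For $q=0$ and $\rho=1/2$ this is the variable $\xi_t=(t/2-h(0,t))/(t/2)^{1/3}$ of~\cite{CFS}. The initial profile is
\[
S(j)=\frac{(1-2\rho)j-h(j,0)}{2\sqrt\chi},
\]
interpolated linearly. Its increments are $(\eta_j-\rho)/\sqrt\chi$. For real $\ell>0$ we write
\[
f_\ell(x)=\ell^{-1/2}S(\ell x),\qquad M(\ell)=\max_{|x|\leq\ell}S(x).
\]

\begin{assumpt}\label{assMix}
For some integer $d\geq1$ the law of $\eta$ is invariant under the shift by $d$ sites, and $\rho=d^{-1}\sum_{j=1}^d\E\eta_j\in(0,1)$. Moreover, $\eta$ is strongly mixing: as $g\to\infty$,
\[
\sup_{k\in\Z}\ \sup_{E\in\sigma(\eta_j,\,j\leq k)}\ \sup_{E'\in\sigma(\eta_j,\,j>k+g)}|\Pb(E\cap E')-\Pb(E)\Pb(E')|\to0.
\]
\end{assumpt}
Allowing $d>1$ includes the deterministic periodic configurations. Let $G^{(\sigma,\lambda)}$ be the distribution function of $\max_{[-1,1]}Z_{\sigma,\lambda}$.

\begin{thm}\label{thmMain}
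Under Assumption~\ref{assMix} the following are equivalent.
\begin{itemize}
\item[(a)] $\xi_t$ converges in distribution as $t\to\infty$.
\item[(b)] $M(\ell)/\sqrt\ell$ converges in distribution as $\ell\to\infty$.
\item[(c)] There are $\sigma,\lambda\geq0$ such that, jointly for all rational $x<y$,
\[
\Big(f_\ell(x),\max_{[x,y]}f_\ell\Big)\Rightarrow\Big(\sigma B(x),\max_{[x,y]}Z_{\sigma,\lambda}\Big)\quad\textrm{as }\ell\to\infty.
\]
\end{itemize}
In this case the limits in (a) and (b) are $F^{(\sigma,\lambda)}$ and $G^{(\sigma,\lambda)}$. Each of these two laws determines $(\sigma,\lambda)$, and
\begin{equation}\label{tail}
\lim_{s\to\infty}s^{3/2}\big(1-F^{(\sigma,\lambda)}(s)\big)=\pi\lambda.
\end{equation}
\end{thm}

Specializing to $\lambda=0$ gives the domain of attraction of $F^{(\sigma)}$.
\begin{cor}\label{corMain}
Under Assumption~\ref{assMix}, $\xi_t\Rightarrow F^{(\sigma)}$ if and only if $M(\ell)/\sqrt\ell\Rightarrow\sigma\max_{[-1,1]}B$. If $\xi_t$ converges to a law of finite variance, then this law is $F^{(\sigma)}$ for some $\sigma\geq0$.
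\end{cor}
In particular, the fluctuations are GOE Tracy-Widom if and only if $M(\ell)/\sqrt\ell\to0$ in probability. They are Baik-Rains if and only if $\Pb(M(\ell)\leq s\sqrt\ell)\to{\rm erf}(s/\sqrt2)^2$ for all $s>0$.

The next result shows that the family (\ref{defF}) cannot be reduced, and that (\ref{FCLT}) is not necessary for convergence to $F^{(\sigma)}$.
\begin{prop}\label{propExamples}
Let $\rho=1/2$ and $\sigma,\lambda\geq0$. There is an $\eta$ satisfying Assumption~\ref{assMix}, with $d=1$ if $\sigma>0$ and $d=2$ if $\sigma=0$, for which $\xi_t\Rightarrow F^{(\sigma,\lambda)}$. For the initial condition $1-\eta$ one has $\xi_t\Rightarrow F^{(\sigma)}$, although (\ref{FCLT}) fails if $\lambda>0$.
\end{prop}

Finally we describe what happens without Assumption~\ref{assMix}.
\begin{thm}\label{thmNoMixing}
(a) Let $\eta$ be any random configuration satisfying (\ref{FCLT}). Then $\xi_t\Rightarrow F^{(\sigma)}$ as $t\to\infty$ along a set $\mathcal T$ such that
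\[
\lim_{T\to\infty}\frac1{\log T}\int_{\mathcal T\cap[1,T]}\frac{dt}t=1.
\]
(b) Let $\rho=1/2$ and $\sigma\geq0$. There are a stationary ergodic $\eta$ satisfying (\ref{FCLT}) and times $t_k\to\infty$ such that $\xi_{t_k}\to+\infty$ in probability.
\end{thm}

\subsection{Proof of Theorem~\ref{thmMain}}
The proof has two main ingredients. The first is a localization theorem, which turns tightness of $M(\ell)/\sqrt\ell$ into a bound on $f_\ell$ on the whole line. The second is a rigidity argument. The limit law of $\xi_t$ is seen on every scale of a subsequential limit of $f_\ell$. Small scales determine the intensity of the spikes, and a comparison of small and large scales excludes jumps.

We begin with the known results that we use. For $f:\R\to[-\infty,\infty)$ upper semicontinuous put
\[
\Xi(f)=\sup_{x\in\R}\{\sqrt2f(x)+\A(x)-x^2\},
\]
with $\A$ independent of $f$. Recall that $f^k\to f$ in the hypograph sense (local UC convergence) if, for every $x$, one has $\limsup f^k(x_k)\leq f(x)$ for all sequences $x_k\to x$, and $f^k(x_k)\to f(x)$ for at least one of them.

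\begin{prop}[\cite{MQR21,ACH24}]\label{propInput}
Let $t_k\to\infty$. For each $k$ take a deterministic initial height function, where $h(0,0)$ may be any even integer, and let $f^k=f_{\ell_{t_k}}$ be its rescaled profile. Suppose that $f^k(x)\leq C(1+|x|)$ for all $k$ and $x$, and that $f^k\to f\not\equiv-\infty$ in the hypograph sense. Then $\xi_{t_k}\Rightarrow\Xi(f)$.
\end{prop}
For $q=0$, $\rho=1/2$ this is Theorem~3.13 of~\cite{MQR21} combined with the variational formula in Section~4 there. In general it is the one-point case of the main theorem of~\cite{ACH24}.

The process $\A$ is stationary and continuous with marginal $F_{\rm GUE}$~\cite{PS02}, and $\Xi(0)$ has distribution function $F_{\rm GOE}(2^{2/3}s)$~\cite{Jo03}. Since $\max_{[0,1]}\A\leq\Xi(0)+1$, a union bound over unit intervals shows that
\begin{equation}\label{Gamma}
\Gamma_\e=\sup_x\{\A(x)-\e x^2\}\quad\textrm{has all moments, for every }\e>0.
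\end{equation}
We also use two standard properties of the basic coupling: it preserves the order of height functions, and discrepancies spread at finite speed.

Next we set up the space of limit profiles. An \emph{array} $\omega=(Y,V)$ consists of real numbers $Y(x)$ and $V(x,y)$ indexed by rationals $x<y$. We use the product topology and put $V(x,x)=Y(x)$. Let $\omega_\ell$ and $\omega_{\sigma,\lambda}$ be the arrays on the left and on the right of (c). For rational $c>0$ define
\[
\Theta_c\omega=c^{-1/2}\big(Y(c\,\cdot),V(c\,\cdot,c\,\cdot)\big).
\]
Then $\Theta_c\omega_\ell=\omega_{c\ell}$, and the law of $\omega_{\sigma,\lambda}$ is invariant under $\Theta_c$. We call a random array \emph{admissible} if
\begin{itemize}
\item[(A1)] $Y(0)=0$, $V(x,y)\geq Y(x)\vee Y(y)$, and $V(x,z)=V(x,y)\vee V(y,z)$ for $x<y<z$;
\item[(A2)] the pairs $(Y(y)-Y(x),V(x,y)-Y(x))$ of intervals $[x,y]$ with disjoint interiors are independent, and the law of each depends only on $y-x$;
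\item[(A3)] $\Pb(V(-x,x)>K\sqrt x)\leq\Psi(K)$ for all $x,K>0$, with a nonincreasing function $\Psi$ that vanishes at infinity.
\end{itemize}
The profile of such an array is the upper semicontinuous function $f_\omega(x)=\inf\{V(y,z):y<x<z\}$, $x\in\R$. It satisfies
\begin{equation}\label{sandwich}
\sup_{(x,y)}f_\omega\leq V(x,y)\leq\max_{[x,y]}f_\omega,
\end{equation}
where the second inequality follows from (A1) by repeated bisection. For $a>0$ we define the spike intensities
\begin{equation}\label{defnu}
\begin{gathered}
p_+(x,a)=\Pb(V(0,x)>a),\qquad p_-(x,a)=\Pb(V(-x,0)>a),\\
\nu_\pm(a)=\limsup_{x\downarrow0}p_\pm(x,a)/x,\qquad\nu=\nu_++\nu_-.
\end{gathered}
\end{equation}
The array $\omega_{\sigma,\lambda}$ is admissible with profile $Z_{\sigma,\lambda}$. It has $\nu_\pm(a)=\lambda a^{-2}$, because $\Pb(\max_{[-x,x]}|B|>\e)=o(x)$.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Clearly (c) implies (b), with limit $G^{(\sigma,\lambda)}$. Each of (a) and (b) implies
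\begin{equation}\label{T}
\Psi(K):=\sup_{\ell>0}\Pb(M(\ell)>K\sqrt\ell)\to0\quad\textrm{as }K\to\infty.
\end{equation}
For large $\ell$ this is immediate from (b), and it follows from (a) by Lemma~\ref{lemLower} below with $R=1$. For bounded $\ell$ one uses $M(\ell)\leq\ell/\sqrt\chi$. So we may assume (\ref{T}) throughout.

Let $\K$ be the set of limit points of the laws of $\omega_\ell$ as $\ell\to\infty$. By Proposition~\ref{propLimit}, $\K$ is nonempty, compact, invariant under each $\Theta_c$, and consists of admissible laws. Moreover $\omega_{\ell_{t_k}}\Rightarrow\omega$ implies $\xi_{t_k}\Rightarrow\Xi(f_\omega)$. Hence (c) implies (a), with limit $F^{(\sigma,\lambda)}$.

Now assume (a) or (b). In the first case $\Xi(f_\omega)$ has the same law for all elements of $\K$, and in the second case $V(-1,1)$ does. By Lemma~\ref{lemTail} there is a $\lambda\geq0$, determined by this law, such that every element of $\K$ has $\nu(a)=2\lambda a^{-2}$.

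Take $\omega=(Y,V)$ with law in $\K$. By (A2), $Y(1)$ is infinitely divisible and $\E e^{\I\theta Y(x)}=e^{-x\psi(\theta)}$ for rational $x>0$. Let $\mathsf n$ be the L\'evy measure of $\psi$. Since $-Y(x)$ has the law of $Y(-x)$, (A3) shows that $Y(k)/\sqrt k$, $k\geq1$, is tight. Thus for some $\theta>0$ we have $k\,{\rm Re}\,\psi(\theta/\sqrt k)\leq1$ for all $k$. Fatou's lemma gives $\int y^2\mathsf n(dy)<\infty$, and then the law of large numbers gives $\E Y(1)=0$. Therefore
\[
\psi(\theta)=\tfrac12\sigma_0^2\theta^2+\int(1-e^{\I\theta y}+\I\theta y)\,\mathsf n(dy)
\]
for some $\sigma_0\geq0$. The exponent of $\Theta_c\omega$ is $c\,\psi(\theta/\sqrt c)$. By dominated convergence it tends to $\sigma_0^2\theta^2/2$ as $c\to0$ and to $\sigma_\infty^2\theta^2/2$ as $c\to\infty$, where
\[
\sigma_\infty^2=\sigma_0^2+\int y^2\,\mathsf n(dy).
\]
By compactness, $\K$ contains an element with $Y\overset d=\sigma_0B$ and an element with $Y\overset d=\sigma_\infty B$. By Lemma~\ref{lemGauss} these are the laws of $\omega_{\sigma_0,\lambda}$ and $\omega_{\sigma_\infty,\lambda}$.

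According to Lemma~\ref{lemIdent}, each of $F^{(\sigma,\lambda)}$ and $G^{(\sigma,\lambda)}$ determines $(\sigma,\lambda)$. Hence $\K$ contains the law of $\omega_{\sigma,\lambda}$ for only one value of $\sigma$. It follows that $\sigma_0=\sigma_\infty=\sigma$, so $\mathsf n=0$ and $Y\overset d=\sigma B$. Applying Lemma~\ref{lemGauss} once more gives $\omega\overset d=\omega_{\sigma,\lambda}$. Thus $\K$ is a single point, which is (c). The remaining assertions are contained in Lemma~\ref{lemIdent}.
\end{proof}

We now prove the results used above. The first says that a single high point of the profile makes $\xi_t$ large. Put
\[
W_{R,t}=\max\{\sqrt2f_{\ell_t}(x)-x^2:\ |x|\leq R,\ \ell_tx\in\Z\},
\]
and write $\Pb_\eta$ for the process started from a deterministic $\eta$.

\begin{lem}\label{lemLower}
For all $R>0$ and $s\in\R$,
\[
\limsup_{t\to\infty}\sup_\eta\Pb_\eta(\xi_t\leq W_{R,t}+s)\leq F_{\rm GUE}(s).
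\]
\end{lem}
\begin{proof}
Take $t_k\to\infty$ and arbitrary configurations $\eta^k$. Let $x_k=j_k/\ell_{t_k}$ be a maximizer in $W_{R,t_k}$. Passing to a subsequence, $x_k\to x_*$. The initial height lies below the wedge $j\mapsto h(j_k,0)+|j-j_k|$. Under the basic coupling $\xi_{t_k}\geq\tilde\xi_k$, where $\tilde\xi_k$ is the variable (\ref{defxi}) for the wedge.

Adding an even integer to the initial height shifts $\xi_t$ and $\sqrt2f_{\ell_t}$ by the same amount. We use this to move the top of the rescaled wedge to $o(1)$. The profiles then converge to the function equal to $0$ at $x_*$ and $-\infty$ elsewhere. Proposition~\ref{propInput} gives $\tilde\xi_k-\sqrt2f_{\ell_{t_k}}(x_k)\Rightarrow\A(x_*)-x_*^2$, that is, $\tilde\xi_k-W_{R,t_k}\Rightarrow\A(x_*)$.
\end{proof}

\subsection{Localization}
\begin{thm}\label{thmLoc}
Under Assumption~\ref{assMix} and (\ref{T}), the random variables
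\[
C_\ell=\sup_{x\in\R}\frac{f_\ell(x)}{1+|x|},\quad\ell\geq1,
\]
form a tight family.
\end{thm}
A union bound over scales is not available, since neither $\Psi$ nor the mixing coefficients come with a rate. Instead we show that a high maximum can be recognized from the configuration on the left of the origin alone, and also from that on the right alone. The errors are summable over scales. Mixing then gives an approximate zero-one law for the union.

It suffices to prove the theorem for the walk $k\mapsto\sqrt\chi\,S(dk)/d$ and integer $\ell$. So, until the end of its proof, $S$ is a walk on $\Z$ with $S(0)=0$ whose increments $X_i=S(i)-S(i-1)$ are stationary and satisfy $|X_i|\leq1$. Its strong mixing coefficients $\alpha(g)$ tend to zero, and (\ref{T}) holds with a new $\Psi$. The following lemma uses only stationarity and boundedness.

\begin{lem}\label{lemPredict}
Let $a,r,g\geq1$ be integers and $v\geq16g$. There are events $E^-\in\sigma(X_i,\,i\leq-g)$ and $E^+\in\sigma(X_i,\,i>g)$ such that
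\[
\Pb(\{M(a)>v\}\setminus E^\pm)\leq1/r,\qquad\Pb(E^\pm\setminus\{M(4ar^2)>v/8\})\leq1/r.
\]
\end{lem}
\begin{proof}
For a stationary random set $A\subset\Z$ and adjacent integer intervals $I,I'$,
\begin{equation}\label{Kac}
\Pb(A\cap I\neq\emptyset,\ A\cap I'=\emptyset)\leq|I|/|I'|.
\end{equation}
Indeed, suppose that $I'$ is on the right of $I$. The events $\{x\in A,\ A\cap(x,x+|I'|]=\emptyset\}$ have equal probabilities and are disjoint for $x=1,\ldots,|I'|$. So each has probability at most $1/|I'|$. On the event in (\ref{Kac}) one of them occurs with $x=\max(A\cap I)$.

Put $u=v/4$ and $b=2ar^2$. Consider the stationary set
\[
A=\Big\{x\in\Z:\ \max_{[x,x+a]}S>u+\max_{[x-b,x]}S\Big\}
\]
and the intervals $I=(-a,0]$ and $I'=(-a-ar,-a]$. The event
\[
E=\Big\{\max_{[-b,0]}S>u\Big\}\cup\{A\cap I'\neq\emptyset\}
\]
depends only on $X_i$, $i\leq0$.

If $M(a)>2u$ and $E$ fails, then $0\in A$ and $A\cap I'=\emptyset$. Thus (\ref{Kac}) gives $\Pb(\{M(a)>2u\}\setminus E)\leq1/r$. Conversely, if $A$ contains some $x\in[1,b]$, then $0\in[x-b,x]$ and so $M(a+b)>u$. Therefore on $E\setminus\{M(4ar^2)>u\}$ the set $A$ meets $I\cup I'$ and misses $[1,b]$. By (\ref{Kac}) this has probability at most $a(r+1)/b\leq1/r$.

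Let $E^-$ be the event $E$ for the walk $S(\cdot-g)-S(-g)$. This walk has the law of $S$ and differs from it by at most $2g\leq u/2$ everywhere, which gives both bounds. For $E^+$ apply the same construction to $S(-\,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLoc}]
Fix an integer $\ell\geq1$ and a large integer $g$. All requirements on $g$ will be independent of $\ell$. For $m\geq g$ and $0\leq i\leq m^2$ set
\[
a_{m,i}=\ell\,2^{(m+1)^4+2(m+1)i},\quad v_{m,i}=\sqrt\ell\,2^{m^4-3i},\quad D_{m,i}=\{M(a_{m,i})>v_{m,i}\}.
\]
We have $v_{m,i}/\sqrt{a_{m,i}}\geq2^{m^4/2-O(m^3)}$. So for large $g$ all these events have probability less than $1/3$ by (\ref{T}), and also $v_{m,i}\geq16g$.

The events $D_{m,i}$ increase with $i$. Hence for some $i=i(m)<m^2$ we have $\Pb(D_{m,i+1}\setminus D_{m,i})\leq m^{-2}$. Write $D_m=D_{m,i(m)}$. With $r=2^m$ we have $a_{m,i+1}=4r^2a_{m,i}$ and $v_{m,i+1}=v_{m,i}/8$. Lemma~\ref{lemPredict} thus provides events $E_m^-\in\sigma(X_j,\,j\leq-g)$ and $E_m^+\in\sigma(X_j,\,j>g)$ with
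\[
\Pb(D_m\triangle E_m^\pm)\leq m^{-2}+2^{1-m}.
\]
Let $\e_g$ be the sum of the right side over $m\geq g$. Put $u_N=\Pb(\bigcup_{m=g}^ND_m)$ and $U^\pm=\bigcup_{m=g}^NE_m^\pm$. Then
\[
u_N\leq\Pb(U^-\cap U^+)+2\e_g\leq\Pb(U^-)\Pb(U^+)+\alpha(g)+2\e_g\leq u_N^2+\kappa_g,
\]
where $\kappa_g=\alpha(g)+4\e_g\to0$.

Take $g$ so large that $\kappa_g<2/9$. Then $u_N$ never lies in $[1/3,2/3]$. It starts below $1/3$ and increases by less than $1/3$ at each step, so it stays below $1/3$. Consequently $u_N\leq\frac32\kappa_g$ for all $N$.

Thus with probability at least $1-\frac32\kappa_g$ none of the events $D_{m,0}$, $m\geq g$, occurs. In that case $f_\ell(x)\leq2^{m^4}\leq|x|$ whenever $2^{m^4}\leq|x|\leq2^{(m+1)^4}$ with $m\geq g$. The maximum of $f_\ell$ over $|x|\leq2^{g^4}$ is tight by (\ref{T}). As $g$ can be arbitrarily large, the theorem follows.
\end{proof}

\begin{prop}\label{propLimit}
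Under Assumption~\ref{assMix} and (\ref{T}), the arrays $\omega_\ell$, $\ell\geq1$, are tight. The set $\K$ is nonempty, compact, invariant under each $\Theta_c$, and consists of admissible laws. If $t_k\to\infty$ and $\omega_{\ell_{t_k}}\Rightarrow\omega$, then $\xi_{t_k}\Rightarrow\Xi(f_\omega)$.
\end{prop}
\begin{proof}
Every coordinate of $\omega_\ell$ is tight from above by (\ref{T}). It is tight from below because $-f_\ell(x)$ has the law of $f_\ell(-x)$, up to an error $O(\ell^{-1/2})$. So $\K$ is nonempty and compact. It is invariant since $\Theta_c$ is continuous and $\Theta_c\omega_\ell=\omega_{c\ell}$.

Properties (A1) and (A3) pass to the limit. For (A2), remove about $\ell^{1/4}$ sites from both ends of each interval $[\ell x,\ell y]$, so that the new end points are multiples of $d$. This changes the pairs by $O(\ell^{-1/4})$. Strong mixing makes the modified pairs asymptotically independent. Shift invariance shows that their limit laws depend only on $y-x$.

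For the last claim it suffices to find, in any subsequence, a further subsequence along which it holds. Write $\ell_k=\ell_{t_k}$. By Theorem~\ref{thmLoc} and Skorokhod's representation we may assume that $(\omega_{\ell_k},C_{\ell_k})$ converges almost surely. In particular $\sup_kC_{\ell_k}<\infty$.

If $x_k\to x$, then $\limsup f_{\ell_k}(x_k)\leq V(y,z)$ for all rational $y<x<z$. The infimum $f_\omega(x)$ of these bounds is reached by taking for $x_k$ a maximizer of $f_{\ell_k}$ on a rational neighborhood of $x$ that shrinks slowly enough. Thus $f_{\ell_k}\to f_\omega$ in the hypograph sense, and $f_\omega(0)\geq0$. Now apply Proposition~\ref{propInput} conditionally on the initial data and use bounded convergence.
\end{proof}

\subsection{Identification of the limit profile}
In this subsection $\omega=(Y,V)$ is admissible, and all arguments of $Y$ and $V$ are rational. By (A2),
\[
p(x,a):=\Pb(V(-x,x)>a)=p_+(x,a)+p_-(x,a)-p_+(x,a)p_-(x,a).
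\]

\begin{lem}\label{lemNu}
There is a constant $C$ such that $p(x,a)\leq Cx/a^2$ for all $x,a>0$. The functions $\nu_\pm$ are finite and nonincreasing. If $\nu$ is continuous at $a$, then $p_\pm(x,a)/x\to\nu_\pm(a)$ and $p(x,a)/x\to\nu(a)$ as $x\downarrow0$.
\end{lem}
\begin{proof}
Reflection preserves admissibility, so it suffices to treat $p_+$. Let $\e>0$ and $0<\delta\leq x$. For $0\leq i<\lfloor x/\delta\rfloor$ the events
\[
\{V(0,i\delta)\leq a,\ Y(i\delta)\geq-\e,\ V(i\delta,(i+1)\delta)-Y(i\delta)>a+\e\}
\]
are disjoint and imply $V(0,x)>a$. By (A2), (A3), and $-Y(i\delta)\overset d=Y(-i\delta)$,
\begin{equation}\label{superadd}
p_+(x,a)\geq\lfloor x/\delta\rfloor\big(1-\Psi(a/\sqrt x)-\Psi(\e/\sqrt x)\big)\,p_+(\delta,a+\e).
\end{equation}
Choose $K$ with $\Psi(K)\leq1/4$. Take $\e=a$ and $x\in[a^2/(2K^2),a^2/K^2]$. Then $p_+(\delta,2a)\leq4\delta/x\leq8K^2\delta/a^2$, and this is trivially true for $\delta>x$ as well. This proves the bound on $p$ and the finiteness of $\nu_\pm$. Monotonicity is clear.

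Next let $\delta\downarrow0$ and then $x\downarrow0$ in (\ref{superadd}). We get $\liminf_{x\downarrow0}p_+(x,a)/x\geq\nu_+(a+\e)$ for every $\e>0$. At a continuity point of $\nu$ both monotone summands $\nu_\pm$ are continuous, and the convergence follows.
\end{proof}

\begin{lem}\label{lemTail}
(a) Suppose that $\Xi(f_{\Theta_c\omega})$ has the same distribution function $F$ for all rational $c>0$. Then $\lambda=\pi^{-1}\lim_{s\to\infty}s^{3/2}(1-F(s))$ exists, is finite, and $\nu(a)=2\lambda a^{-2}$.

(b) Suppose that $V(-c,c)/\sqrt c$ has the same distribution function $G$ for all rational $c>0$. Then $\lambda=\frac12\lim_{s\to\infty}s^2(1-G(s))$ exists, is finite, and $\nu(a)=2\lambda a^{-2}$.
\end{lem}
\begin{proof}
For (b), let $a$ be a continuity point of $\nu$ and $s=a/\sqrt c$. Then $s^2(1-G(s))=a^2p(c,a)/c\to a^2\nu(a)$ as $c\downarrow0$. These $s$ are dense and $G$ is monotone, so the limit exists along all $s$. Hence $a^2\nu(a)$ is the same at all continuity points, and by monotonicity of $\nu$ at all points.

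For (a), write $f=f_\omega$ and define, for $a,w>0$,
\[
Q(w,a)=\Pb\big(\exists x:\ f(x)>a+(x/w)^2\big),\qquad\Phi(a)=\int_0^\infty\nu(a+y^2)\,dy.
\]
By Lemma~\ref{lemNu} and dominated convergence, $\Phi$ is finite and continuous. We first show that
\begin{equation}\label{Qlim}
\lim_{w\downarrow0}Q(w,a)/w=\Phi(a).
\end{equation}
Since $Q$ is monotone in each variable, we may take $w$ rational. We may also assume that $\nu$ is continuous at all positive points of $a+\Q$, which excludes only countably many $a$. Fix rationals $\kappa,\e>0$ and an integer $N\geq1$, and put $x_i=i\kappa w$ and $b_i=a+(i\kappa)^2$.

Suppose that $f$ exceeds the parabola at a point with $|x|<x_N$. By (\ref{sandwich}) there is an $i<N$ with $V(-x_{i+1},x_{i+1})>b_i$. For the smallest such $i$ we also have $V(-x_i,x_i)\leq b_i$. Decomposing $|x|\geq x_N$ dyadically, we obtain
\[
Q(w,a)\leq\sum_{i=0}^{N-1}\big(p(x_{i+1},b_i)-p(x_i,b_i)\big)+\sum_{j\geq0}p\big(2^{j+1}x_N,4^j(N\kappa)^2\big).
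\]
Lemma~\ref{lemNu} gives
\[
\limsup_{w\downarrow0}\frac{Q(w,a)}w\leq\kappa\sum_{i=0}^{N-1}\nu(b_i)+\frac{3C}{(N\kappa)^3}.
\]
Letting $N\to\infty$ and then $\kappa\to0$ yields the upper bound in (\ref{Qlim}).

For the lower bound consider, for $0\leq i<N$, the events
\[
\{V(-x_N,x_i)\leq a,\ Y(x_i)\geq-\e,\ V(x_i,x_{i+1})-Y(x_i)>b_{i+1}+\e\}
\]
together with their mirror images. These $2N$ events are disjoint. By (\ref{sandwich}), each implies that $f$ exceeds the parabola. By (A2) and (A3) their probabilities are $(1-o(1))p_\pm(\kappa w,b_{i+1}+\e)$ as $w\downarrow0$. Hence
\[
\liminf_{w\downarrow0}\frac{Q(w,a)}w\geq\kappa\sum_{i=1}^N\nu(b_i+\e).
\]
Letting $N\to\infty$, $\kappa\to0$, and $\e\to0$ proves (\ref{Qlim}).

Now we add the Airy process. With $s=a\sqrt{2/c}$ and $w=2^{1/4}c^{3/4}$, the hypothesis reads
\[
1-F(s)=\Pb\big(\exists x:\ f(x)+\sqrt{c/2}\,\A(x/c)>a+(x/w)^2\big).
\]
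Let $0<\e<\min(a,1)$. By (\ref{Gamma}) the right side is at most
\[
Q\big(w/\sqrt{1-\e},a-\e\big)+\Pb\big(\sqrt{c/2}\,\Gamma_\e>\e\big),
\]
and the last term is $O(c)=o(w)$. Conditioning on $f$ and using the stationarity of $\A$, we see that it is at least $Q(w,a+\e)\big(1-F_{\rm GUE}(-\e\sqrt{2/c})\big)$. Thus $(1-F(s))/w\to\Phi(a)$ as $c\downarrow0$. Since $s^{3/2}w=2a^{3/2}$ and $F$ is monotone,
\[
\lim_{s\to\infty}s^{3/2}(1-F(s))=2a^{3/2}\Phi(a)\quad\textrm{for every }a>0.
\]
So $\lambda$ exists and $\Phi(a)=\frac12\pi\lambda a^{-3/2}$. This is an Abel equation for $\nu$. Using polar coordinates,
\[
\frac\pi4\int_a^\infty\nu(b)\,db=\int_0^\infty\!\!\int_0^\infty\nu(a+y^2+z^2)\,dy\,dz=\int_0^\infty\Phi(a+z^2)\,dz=\frac{\pi\lambda}{2a}.
\]
As $\nu$ is monotone, $\nu(a)=2\lambda a^{-2}$ for all $a$.
\end{proof}

\begin{lem}\label{lemGauss}
If $Y\overset d=\sigma B$ and $\nu(a)=2\lambda a^{-2}$, then $\omega\overset d=\omega_{\sigma,\lambda}$.
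\end{lem}
\begin{proof}
Both $\nu_\pm$ are continuous. By (A2), $V(-\delta,0)$ has the law of $V(0,\delta)-Y(\delta)$. Since $\Pb(|Y(\delta)|>\e)=o(\delta)$, we get $\nu_+(a)=\nu_-(a)=\lambda a^{-2}$.

By (A1) and (A2) it suffices to identify the law of $(Y(x),V(0,x))$ for $x>0$. Extend $Y$ continuously to $\R$. Put $\delta=x/k$ and, for $0\leq i<k$,
\[
\Delta_i=Y((i+1)\delta)-Y(i\delta),\qquad\mu_i=V(i\delta,(i+1)\delta)-Y(i\delta).
\]
These pairs are i.i.d., and $\Pb(\mu_0>a)/\delta\to\lambda a^{-2}$ as $k\to\infty$. Hence the point process $\Pi_k=\{(i\delta,\mu_i):\mu_i>0\}$ converges in law to $\Pi$ on $[0,x]\times(0,\infty]$.

We claim that $\Pi_k$ and $Y$ are asymptotically independent. Let $\theta$ be a step function, and let $\varphi(z,y)\geq0$ be continuous and zero for $y\leq\e$. By H\"older's inequality,
\[
\big|{\rm Cov}\big(e^{\I\theta(i\delta)\Delta_i},e^{-\varphi(i\delta,\mu_i)}\big)\big|\leq2\|\theta\|_\infty\|\Delta_0\|_4\,\Pb(\mu_0>\e)^{3/4}=O(\delta^{5/4}).
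\]
Taking the product over $i$, we find that $\E\exp\sum_i\big(\I\theta(i\delta)\Delta_i-\varphi(i\delta,\mu_i)\big)$ factorizes into its $\theta$ part and its $\varphi$ part up to an error $O(\delta^{1/4})$. Therefore $(Y,\Pi_k)\Rightarrow(\sigma B,\Pi)$ with independent components.

Let $T_\e(Y,\Pi_k)$ be the largest of $\max_{[0,x]}Y$ and the numbers $Y(z)+y$ with $(z,y)\in\Pi_k$, $y>\e$. Since $V(0,x)=\max_i(Y(i\delta)+\mu_i)\geq\max_{[0,x]}Y$, it differs from $V(0,x)$ by at most $\e$. Likewise $T_\e(\sigma B,\Pi)$ differs from $\max_{[0,x]}Z_{\sigma,\lambda}$ by at most $\e$. The functional $T_\e$ is almost surely continuous at $(\sigma B,\Pi)$. Letting $k\to\infty$ and then $\e\to0$ finishes the proof.
\end{proof}

\begin{lem}\label{lemIdent}
Each of $F^{(\sigma,\lambda)}$ and $G^{(\sigma,\lambda)}$ determines $(\sigma,\lambda)$, and (\ref{tail}) holds. The law $F^{(\sigma,0)}$ has all moments.
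\end{lem}
\begin{proof}
Lemma~\ref{lemTail}, applied to $\omega_{\sigma,\lambda}$, gives (\ref{tail}) and $s^2(1-G^{(\sigma,\lambda)}(s))\to2\lambda$. So $\lambda$ is determined. Fix it and consider
\[
m(\sigma)=\E\sup_x\{\sigma B(x)+\phi(x)\}.
\]
For $F^{(\sigma,\lambda)}$ we take $\phi(x)=Z_{0,\lambda}(x)+(\A(x)-x^2)/\sqrt2$. For $G^{(\sigma,\lambda)}$ we take $\phi=Z_{0,\lambda}$ on $[-1,1]$ and $\phi=-\infty$ elsewhere. Then $m(\sigma)$ is a fixed multiple of the mean of the law in question. It is finite by (\ref{Gamma}), the same statement for $B$, and the bound
\[
\Pb\Big(\sup_x\{Z_{0,\lambda}(x)-\e x^2\}>s\Big)\leq\int_\R\frac{\lambda\,dx}{(s+\e x^2)^2}=O(s^{-3/2}).
\]
For $\lambda=0$ the spikes are absent and all moments are finite.

The function $m$ is convex. Condition on $\phi$, let $x_*$ be a maximizer, and pick $x'\neq x_*$ in $[-1,1]$. For $\sigma>0$ the conditional mean of the supremum is at least
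\[
\phi(x_*)+\E\Big[\big(\sigma B(x')-\sigma B(x_*)+\phi(x')-\phi(x_*)\big)_+\,\Big|\,\phi\Big]>\phi(x_*).
\]
Hence $m(\sigma)>m(0)$ for all $\sigma>0$. By convexity $m$ is strictly increasing on $[0,\infty)$, so $\sigma$ is determined.
\end{proof}

\section{Renewal initial conditions}\label{sectRenewal}
Here $\rho=1/2$, so $S$ steps up by one at a particle and down by one at a hole. A block of $K$ particles followed by $K$ holes is a tent of height $K$. If $K$ is of order $\sqrt\ell$, the tent becomes a spike of $f_\ell$.

\begin{proof}[Proof of Proposition~\ref{propExamples}]
We concatenate independent words. A word is $1^r$ or $0^r$ with probability $\beta/2$ each, and $1^K0^K$ with probability $1-\beta$. Here $r>\sigma^2$ is an odd integer and $K\geq1$ is a random integer with
\[
\Pb(K=1)>0,\qquad\E K=2,\qquad\lim_{y\to\infty}y^2\,\Pb(K>y)=\gamma.
\]
Such a law exists for every $\gamma\geq0$, since its power tail may start arbitrarily far out. The mean word length is $m=\beta r+4(1-\beta)$. As $\beta$ runs through $[0,1)$, the ratio $\beta r^2/m$ runs through $[0,r)$. We can therefore choose first $\beta$ and then $\gamma$ so that
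\[
\beta r^2/m=\sigma^2,\qquad(1-\beta)\gamma/m=\lambda.
\]
The greatest common divisor $d$ of the word lengths is $1$ if $\sigma>0$ and $2$ if $\sigma=0$. Let $\eta$ be the version of the concatenation in which words end at multiples of $d$ and whose law is invariant under the shift by $d$. The current word and the position in it, read every $d$ sites, form a stationary irreducible aperiodic Markov chain on a countable set. Such a chain is strongly mixing, see Theorem~3.2 of~\cite{Br05}. Thus Assumption~\ref{assMix} holds.

The word covering the origin is almost surely finite and is negligible after rescaling. At the ends of the other words, $S$ is a random walk with bounded centered steps of variance $\beta r^2$. This walk is independent of the heights of the successive tents. By the law of large numbers, the number of words and the number of tents between $0$ and $\ell x$ are $\ell|x|/m+o(\ell)$ and $(1-\beta)\ell|x|/m+o(\ell)$, locally uniformly in $x$.

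Donsker's theorem and the Poisson limit for i.i.d.\ extremes now show that the rescaled walk, and the rescaled positions and heights of the tents, converge jointly to independent $\sigma B$ and $\Pi$. Using the functional $T_\e$ from Lemma~\ref{lemGauss} on $[-1,1]$, we get $M(\ell)/\sqrt\ell\Rightarrow G^{(\sigma,\lambda)}$. Theorem~\ref{thmMain} gives $\xi_t\Rightarrow F^{(\sigma,\lambda)}$.

For $1-\eta$ the tents point downwards and do not contribute to the maximum. Hence $M(\ell)/\sqrt\ell\Rightarrow\sigma\max_{[-1,1]}B$, and $\xi_t\Rightarrow F^{(\sigma)}$. If $1-\eta$ satisfied (\ref{FCLT}), then so would $\eta$. For $\lambda>0$ this contradicts Lemma~\ref{lemIdent}.
\end{proof}

\section{Initial conditions without mixing}\label{sectNoMixing}
A distant peak that violates the growth bound on one scale makes $M(\ell)/\sqrt\ell$ large on a long range of larger scales. Under (\ref{FCLT}) this can happen for few scales on average, which gives part (a) of Theorem~\ref{thmNoMixing}. On the other hand, many unlikely types of peaks, visible on disjoint ranges of scales, can all influence the height at one and the same time. This gives part (b).

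\begin{proof}[Proof of Theorem~\ref{thmNoMixing}(a)]
Note that (\ref{FCLT}) implies (\ref{T}). Fix an integer $n\geq1$ and define
\[
E_j=\bigcup_{i=j+n}^{2j}\{M(2^{i+1})>2^{i-j/2}\},\qquad\Lambda=\{m\geq0:\ M(2^m)>2^{n/4-1}2^{m/2}\}.
\]
Suppose that $E_j$ occurs, with index $i=j+r$. For $i+1\leq m\leq i+1+r/2$ we then have $M(2^m)>2^{r/4-1/2}2^{m/2}$, so $m\in\Lambda$. Thus at least a third of the integer interval $[j,i+1+\lfloor r/2\rfloor]$ belongs to $\Lambda$. If $j<N$, this interval lies in $[0,3N)$.

Take the interval of the smallest $j<N$ for which $E_j$ occurs, then that of the smallest such $j$ not yet covered, and so on. These intervals are disjoint. Hence the number of such $j$ is at most $3|\Lambda\cap[0,3N)|$, and
\begin{equation}\label{average}
\frac1N\sum_{j=0}^{N-1}\Pb(E_j)\leq9\Psi(2^{n/4-1}).
\end{equation}

Define $j=j(t)$ by $2^j\leq\ell_t<2^{j+1}$. Outside $E_j$ we have $f_{\ell_t}(x)\leq\sqrt2|x|$ for $2^n\leq|x|\leq4^j/\ell_t$. Replace $\eta$ by particles on the left of $-4^j$ and by holes on the right of $4^j$. The new profile decreases away from $[-4^j,4^j]$, so for large $t$ the bound extends to all $|x|\geq2^n$. Since $4^j$ is of order $t^{4/3}$, the finite speed of discrepancies shows that $\xi_t$ is unchanged with probability $1-o(1)$, uniformly in $\eta$.

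Let $\varphi:\R\to[0,1]$ be continuous and $t_k\to\infty$. By Skorokhod's representation, take copies $\eta^k$ of $\eta$ with $f_{\ell_{t_k}}\to\sigma B$ almost surely, uniformly on bounded sets. Proposition~\ref{propInput} applies to the modified configurations along those $k$ for which $\eta^k\notin E_{j(t_k)}$. Hence, almost surely,
\[
\big(\E[\varphi(\xi_{t_k})\,|\,\eta^k]-\E[\varphi(\Xi(\sigma B))\,|\,B]\big)\mathbf 1_{\{\eta^k\notin E_{j(t_k)}\}}\to0.
\]
The sequence $t_k$ was arbitrary, so
\[
\delta_\varphi(t):=|\E\varphi(\xi_t)-\E\varphi(\Xi(\sigma B))|\leq\Pb(E_{j(t)})+o(1).
\]
The level sets of $j(t)$ have equal length in the variable $\log t$. Using (\ref{average}) and letting $n\to\infty$, we obtain $(\log T)^{-1}\int_1^T\delta_\varphi(t)\,dt/t\to0$.

The same holds for $\sum_k2^{-k}\delta_{\varphi_k}(t)$, where $(\varphi_k)$ is a convergence determining sequence. By the Koopman-von Neumann lemma, a bounded nonnegative function whose averages tend to zero converges to zero along a set of density one. Applied in the variable $\log t$, this gives $\mathcal T$.
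\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmNoMixing}(b)]
For $k\geq2$ and $1\leq i\leq k$ put
\[
R_{k,i}=k^{7^i},\quad D_{k,i}=n_kR_{k,i},\quad H_{k,i}=\sqrt{n_k}\,R_{k,i}^3,\quad L_k=kH_{k,k}^2,
\]
and define $t_k$ by $\ell_{t_k}=n_k$. The perfect squares $n_k$ are chosen successively so large that $n_k\geq L_{k-1}$ for $k\geq3$, that $\sum_iH_{k,i}/D_{k,i}\leq2^{-k}$, and that
\begin{equation}\label{choice}
\sup_\eta\Pb_\eta\big(\xi_{t_k}\leq W_{4kR_{k,k},t_k}-k\big)\leq F_{\rm GUE}(-k)+1/k.
\end{equation}
The last requirement can be met by Lemma~\ref{lemLower}. Order the \emph{types} $\tau=(k,i)$ lexicographically. If $\tau'$ is the successor of $\tau=(k,i)$, then
\begin{equation}\label{separation}
D_{\tau'}\geq kH_\tau^2\geq2D_\tau.
\end{equation}

Independently for each stage $k$, cut every bond of $\Z$ with probability $1/L_k$. Give each resulting interval an independent uniform label in $\{1,\ldots,k\}$. Make each site with label $i$ a \emph{center} of type $(k,i)$ with probability $1/D_{k,i}$, independently. Define
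\[
\zeta(x)=\sup\{(H_\tau-|x-y|)_+:\ \tau\textrm{ a type},\ y\textrm{ a center of type }\tau\}.
\]
The expected number of nonzero terms is at most $\sum_\tau2H_\tau/D_\tau<\infty$. So $\zeta$ is finite, with increments in $\{-1,0,1\}$. It is a factor of an i.i.d.\ sequence, hence mixing in the sense of ergodic theory.

We claim that
\begin{equation}\label{small}
N^{-1/2}\max_{|x|\leq N}\zeta(x)\to0\quad\textrm{in probability.}
\end{equation}
Fix $\e>0$ and let $\tau=(k,i)$ be the first type with $H_\tau>\e\sqrt N$. Then $k\to\infty$ as $N\to\infty$. If the maximum exceeds $\e\sqrt N$, there is a center of some type $\tau'\geq\tau$ within distance $N+H_{\tau'}$ of the origin. For $\tau'=\tau$ this requires that, at stage $k$, either the origin has label $i$ or there is a cut within this distance. The probability of this is at most
\[
\frac1k+\frac{2(N+H_\tau)}{L_k}\leq\frac{C_\e}k.
\]
By (\ref{separation}), the later types contribute at most
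\[
\sum_{\tau'>\tau}\frac{3(N+H_{\tau'})}{D_{\tau'}}\leq\frac{6N}{kH_\tau^2}+6\cdot2^{-k}\leq\frac{C_\e}k.
\]
This proves (\ref{small}).

Now let $\eta'$ be an independent configuration with profile $S'$. If $\sigma=0$, it is the deterministic alternating configuration. If $\sigma>0$, it is the stationary symmetric Markov chain on $\{0,1\}$ that repeats its state with probability $2\sigma^2/(1+2\sigma^2)$. In both cases $S'$ satisfies (\ref{FCLT}) with $\sqrt2\sigma$ in place of $\sigma$, see Lemma~2.5 of~\cite{CFS}.

Fill the sites $4x-3,4x-2$ with $11$, $10$, or $00$ according to whether $\zeta(x)-\zeta(x-1)$ equals $1$, $0$, or $-1$. Fill the sites $4x-1,4x$ with $\eta'_{2x-1},\eta'_{2x}$. Then
\begin{equation}\label{interleave}
S(4x)=2\zeta(x)-2\zeta(0)+S'(2x).
\end{equation}
The sequence of four-site cells is stationary and ergodic, being a factor of a product of two mixing systems. An independent uniform shift in $\{0,1,2,3\}$ produces a stationary ergodic $\eta$ and changes $S$ by at most $6$. By (\ref{small}) and (\ref{interleave}), $\eta$ satisfies (\ref{FCLT}).

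It remains to consider the time $t_k$. Except with probability at most $R_{k,k}^{-5}$, stage $k$ has no cut in $[1,kD_{k,k}]$. Let $i$ be the label of this interval and $R=R_{k,i}\geq k^7$. Except with probability at most $e^{-k}$, the first center $y\geq1$ of type $(k,i)$ satisfies $y\leq kD_{k,i}$. Since $y$ is independent of $S'$, the variable $S'(2y)$ is then at most of order $\sqrt{kn_kR}$ in probability. Both it and $\zeta(0)$ are negligible compared with $H_{k,i}$.

Thus, with probability tending to one, (\ref{interleave}) gives $S(4y)\geq H_{k,i}$. As $4y/n_k\leq4kR$, it follows that
\[
W_{4kR_{k,k},t_k}\geq\sqrt2R^3-16k^2R^2\geq2k.
\]
Together with (\ref{choice}) this yields $\Pb(\xi_{t_k}\leq k)\to0$.
\end{proof}

\end{document}
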